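# Universality of the number of local maxima of spherical spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the local maxima of a random homogeneous polynomial of degree $p\ge3$ on the sphere in $\mathbb R^N$, when the coefficients are i.i.d. with an arbitrary sub-Gaussian law, such as random signs. With high probability, their number above any given energy grows at the same exponential rate as in the Gaussian model. If the coefficients have a bounded density, this holds for the ordinary count. For general laws it holds for the number of maxima whose Hessian has a spectral gap, and for the number of all maxima at a small fixed resolution. The expected numbers of maxima and minima follow the Gaussian formula at every energy if and only if the coefficients are sharp sub-Gaussian. For $p\ge32$ we also count saddle points.

*Keywords and phrases:* Landscape complexity, spherical spin glasses, universality, spherical integrals

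## 1. Introduction

### 1.1 Our results.

Fix an integer $p\ge3$. We study the *spherical $p$-spin Hamiltonian*
$$H(x)=\frac1{\sqrt N}\sum_{i_1,\dots,i_p=1}^NJ_{i_1\dots i_p}x_{i_1}\cdots x_{i_p},\qquad x\in\mathbb S=\{x\in\mathbb R^N:|x|=1\},\tag{1.1}$$
whose couplings are i.i.d. with a centered law $\mu$ of unit variance. For Gaussian $\mu$, there are an explicit function $\Theta$, called the *complexity*, and thresholds $E_\infty<E_0$ such that
$$\#\{\text{local maxima with }H\ge u\}\approx e^{N\Theta(u)},\qquad E_\infty\le u<E_0.\tag{1.2}$$
This holds both in expectation (*annealed*) and with high probability (*quenched*). The proofs start from the Kac–Rice formula, which needs a density for the gradient. They also use that the Hessian is a shifted GOE matrix, independent of the gradient. The universality problem asks whether (1.2) survives for other laws, such as random signs, where neither property holds.

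We prove the quenched form of (1.2) for every sub-Gaussian $\mu$. In particular, the total number of local maxima is typically
$$\exp\Big(N\Big[\tfrac12\log(p-1)-\tfrac{p-2}p\Big]+o(N)\Big).$$
When $\mu$ has no bounded density, degenerate critical points require a counting convention; see Definition 2.1 and Remark 2.8. The annealed formula, which for Gaussian couplings extends to all $u\ge E_\infty$, is not always universal, and we identify the laws for which it is.

Our proof adapts the strategy that Husson and McKenna [HM23] used for large deviations of generalized sample covariance matrices. We take three ideas from it.

1. The quantity of interest is exchanged for an integral over the sphere, whose mean is estimated by exponential tilting. Delocalized directions give the Gaussian value, and sharp sub-Gaussianity keeps the other directions from exceeding it. Our integral is the volume of the set where the gradient is small. A second spherical integral controls outliers of the Hessian.
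2. The exchange needs only that an empirical spectral measure be within a fixed $\epsilon$ of its limit, with superexponentially small failure probability. This follows from truncation, with no local law. Here it fixes the spectral measure of the Hessian at *all* points of the sphere simultaneously, so we never condition on a point being critical.
3. A model that the tilt cannot reach is approximated by regular models, at a cost that vanishes on the exponential scale. We treat atomic laws in this way, and we reach the threshold $E_\infty$ from levels at which the Hessian has a gap.

### 1.2 Previous results on complexity.

The function $\Theta$ comes from the physics literature [CS95]. Building on Fyodorov's link with random matrices [Fyo04], Auffinger, Ben Arous and Černý [ABČ13] proved the annealed Gaussian formula. Subag [Sub17] proved the quenched formula above $E_\infty$, and Subag and Zeitouni [SZ21] extended it to all energies for $p\ge32$.

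Work on non-Gaussian complexity is recent. The closest paper is that of Kivimae and McKenna [KM26], who give a universal lower bound for Gaussian-divisible couplings. They cite two other 2026 preprints, *Universality of annealed complexity in the spherical pure $p$-spin model* and *Regularized bulk universality versus bounded-disorder nonuniversality for annealed complexity of spherical $p$-spin landscapes*. We have not compared hypotheses with these three works in detail, and parts of our annealed theorem may overlap with them. To our knowledge, the quenched complexity had not been determined for any non-Gaussian law, and no matching bounds on actual local maxima were known for atomic laws.

### 1.3 Previous results on universality.

The free energy and the maximum of (1.1) are universal by work of Sawhney and Sellke [SS24]; see also [Kim26, DM26]. These quantities do not determine the number of maxima.

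Tilting by spherical integrals under sharp sub-Gaussianity is due to Guionnet and Husson [GH20]. The splitting of a vector into localized and delocalized parts appears in [AGH21, CDG23, SS24]. We bound densities with the Brascamp–Lieb inequality, following Ball [Bal89] and Rudelson and Vershynin [RV15]. Our replacement lemma is a variant of the Lindeberg arguments in [Cha05, CH06].

### 1.4 Organization.

Section 2 states the results. Section 3 compares numbers of critical points with volumes. Section 4 proves the upper bounds and Section 5 the lower bounds. Section 6 treats saddles. Appendix A shows that the annealed theorem needs sharp sub-Gaussianity.

### 1.5 Notation.

Put $n=N-1$ and $s=\sqrt{p(p-1)}$. We write $\rho_{\rm sc}$ and $\rho$ for the semicircle laws on $[-2,2]$ and $[-2s,2s]$, $\hat\mu_T$ for the empirical spectral measure of $T$, and $d_{\rm BL}$ for the bounded-Lipschitz distance.

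Surface measure on $\mathbb S$ is $\operatorname{vol}$, and $\omega_n$ is the volume of the unit ball of $\mathbb R^n$. Both $\operatorname{vol}(\mathbb S)$ and $\omega_n$ equal $(2\pi e/N)^{n/2}$ up to polynomial factors.

For $I\in[N]^p$ let $x_I=x_{i_1}\cdots x_{i_p}$. For $S\subset[N]$, the vector $x_S$ agrees with $x$ on $S$ and vanishes elsewhere. Constants $c,C>0$ depend only on $p$ and $\mu$ unless we say otherwise. "W.h.p." means with probability tending to one.

## 2. Results

### 2.1 Set-up.

Throughout, $\mu$ is centered, has unit variance, and satisfies
$$\int e^{ty}\mu(dy)\le e^{K_\mu t^2/2}\qquad\text{for all }t\in\mathbb R,$$
for some finite $K_\mu$. It is *sharp sub-Gaussian* if one can take $K_\mu=1$. Random signs and the uniform law on $[-\sqrt3,\sqrt3]$ are examples.

Let $A(x)$ be the compression of $\nabla^2H(x)$ to $x^\perp$. The spherical gradient and Hessian are
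$$g(x)=\nabla H(x)-pH(x)x,\qquad M(x)=A(x)-pH(x)\operatorname{Id}.$$

**Definition 2.1.** For $\delta\ge0$, let $\operatorname{Crt}_\delta(u)$ be the largest size of a set of critical points with $H\ge u$ and mutual distances greater than $\delta$. Define $\operatorname{Max}_\delta(u)$ in the same way for local maxima. Thus $\delta=0$ gives the ordinary counts. For $\gamma>0$, let $\operatorname{Stab}_\gamma(u)$ be the ordinary number of critical points with $H\ge u$ and $M\le-\gamma$.

### 2.2 The Gaussian model.

Define
$$\Xi(u)=\frac{1-\log p-u^2}2,\qquad\Omega(u)=\int\log|pu-\lambda|\,\rho(d\lambda),\qquad\Theta=\Xi+\Omega .$$
These functions are continuous. On $[0,\infty)$, $\Omega$ is increasing and $\Theta$ is strictly decreasing. With $E_\infty=2s/p$,
$$\Theta(0)=\tfrac12\log(p-1),\qquad\Theta(E_\infty)=\tfrac12\log(p-1)-\tfrac{p-2}p>0 .$$
Let $E_0$ be the positive zero of $\Theta$, and write $u^*=\max(u,E_\infty)$.

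For Gaussian $\mu$ and fixed $x$, the variables $H(x)\sim\mathcal N(0,1/N)$, $g(x)\sim\mathcal N(0,\frac pN\operatorname{Id}_n)$ and $A(x)$ are independent. The matrix $A(x)/s$ is GOE with off-diagonal variance $1/N$.

**Theorem 2.2** ([ABČ13, Sub17, SZ21]). *Let $\mu$ be Gaussian. For $u\ge0$ we have $\frac1N\log\mathbb E\operatorname{Crt}_0(u)\to\Theta(u)$. The ratio $\operatorname{Crt}_0(u)/\mathbb E\operatorname{Crt}_0(u)$ tends to one in probability if $E_\infty<u<E_0$, and also if $p\ge32$ and $0<u<E_\infty$.*

### 2.3 Main results.

In the next two theorems, $X$ denotes any one of $\operatorname{Stab}_\gamma(u)$, $\operatorname{Max}_\delta(u)$ and $\operatorname{Crt}_\delta(u^*)$. The value $u=-\infty$ is allowed.

**Theorem 2.3 (Quenched universality).** *Let $u<E_0$ and $\epsilon>0$. For all small enough $\gamma,\delta>0$,*
$$\mathbb P\Big(\Big|\frac1N\log X-\Theta(u^*)\Big|>\epsilon\Big)\to0 .$$
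*If $\mu$ has a bounded density, this also holds for $\delta=0$.*

**Theorem 2.4 (Annealed universality).** *Suppose $\mu$ is sharp sub-Gaussian, and let $u<\infty$ and $\epsilon>0$. For all small enough $\gamma,\delta>0$,*
$$\limsup_{N\to\infty}\Big|\frac1N\log\mathbb EX-\Theta(u^*)\Big|\le\epsilon .$$
*If $\mu$ has a bounded density, this also holds for $\delta=0$.*

*Conversely, suppose $\mu$ is not sharp sub-Gaussian. Then, for at least one of $H$ and $-H$, we have $\liminf_N\frac1N\log\mathbb E\operatorname{Max}_\delta(u)>\Theta(u)$ for all large $u$ and all $\delta\ge0$.*

**Theorem 2.5 (Saddles).** *Let $p\ge32$, $0\le u<E_\infty$ and $\epsilon>0$. Then $\operatorname{Crt}_0(u)\ge e^{N(\Theta(u)-\epsilon)}$ w.h.p. If $\mu$ has a bounded density, then $\frac1N\log\operatorname{Crt}_0(u)\to\Theta(u)$ in probability, and the total number of critical points is $(p-1)^{N/2+o(N)}$ w.h.p.*

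We deduce Theorem 2.3 and the direct part of Theorem 2.4 from two propositions.

**Proposition 2.6 (Upper bound).** *Let $\epsilon>0$ and $\gamma,\delta\in(0,1]$. If $\mu$ has a bounded density, allow also $\delta=0$. W.h.p.,*
$$\operatorname{Crt}_\delta(u)\le e^{N(\Theta(u)+\epsilon)}\quad(u\ge0),\qquad\operatorname{Max}_\delta(u)+\operatorname{Stab}_\gamma(u)\le e^{N(\Theta(u^*)+\epsilon)}\quad(u\ge-\infty).$$
*If $\mu$ is sharp sub-Gaussian, the expectations obey the same bounds for large $N$.*

**Proposition 2.7 (Lower bound).** *Let $u>E_\infty$ and $\epsilon>0$. For small enough $\gamma,\delta>0$, the variable $Y=\min(\operatorname{Stab}_\gamma(u),\operatorname{Max}_\delta(u))$ satisfies $\mathbb EY\ge e^{N(\Theta(u)-\epsilon)}$ for large $N$. If $u<E_0$, then also $Y\ge e^{N(\Theta(u)-\epsilon)}$ w.h.p.*

Indeed, $\operatorname{Max}_\delta\le\operatorname{Crt}_\delta$, and all the counts are nonincreasing in $u$, $\gamma$ and $\delta$. For $u\le E_\infty$, apply Proposition 2.7 slightly above $E_\infty$ and use the continuity of $\Theta$.

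**Remark 2.8.** Atomic laws call for some convention. Random signs are all equal to $1$ with positive probability, and then $H$ has a continuum of critical points. We expect Theorem 2.3 to hold with $\delta=0$ for every $\mu$, but without a bounded density we prove only the lower bound for $\delta=0$. We also do not prove the lower bound of Theorem 2.5 for $p<32$.

## 3. From critical points to volumes

### 3.1 Outline of the proof.

For $\eta\in(0,1]$ and a possibly random set $B\subset\mathbb S$, define
$$V_\eta(B)=\frac{\operatorname{vol}\{x\in B:|g(x)|\le\eta\}}{\omega_n\eta^n}\le(C/\eta)^N.\tag{3.1}$$
This section shows that a critical point of energy $u$ contributes at least about $e^{-N\Omega(u)}$ to $V_\eta$, and that a stable maximum contributes no more than this. It then remains to prove $V_\eta(\{H\ge u\})\approx e^{N\Xi(u)}$, and to discard points where $A$ has an outlier.

### 3.2 Concentration of measure.

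**Lemma 3.1.** *There is $L_0\ge1$ such that, for each $L\ge L_0$ and a suitable sequence $\epsilon_N\to0$, the event*
$$\mathcal E_L=\Big\{\sup_{v_1,\dots,v_p\in\mathbb S}\langle J,v_1\otimes\dots\otimes v_p\rangle\le L\sqrt N\Big\}\cap\Big\{\sup_{x\in\mathbb S}d_{\rm BL}(\hat\mu_{A(x)},\rho)\le\epsilon_N\Big\}$$
*satisfies $\mathbb P(\mathcal E_L^c)\le e^{-cL^2N}$ for large $N$.*

*Proof.* The first supremum is at most twice the maximum over a $\frac1{2p}$-net of $\mathbb S$. A sub-Gaussian union bound therefore handles the first event.

On that event, $x\mapsto\nabla^2H(x)$ is $CL$-Lipschitz in operator norm. Also, the eigenvalues of $A(x)$ interlace those of $\nabla^2H(x)$. Nets of fixed mesh have exponential size, and finitely many test functions $f\in C_c^\infty(\mathbb R)$ suffice to place a measure in a given neighborhood of $\rho$. So it is enough to show that $Z(J)=\frac1N\operatorname{tr}f(\nabla^2H(x))$ satisfies
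$$\sup_{x\in\mathbb S}\frac1N\log\mathbb P\Big(\Big|Z(J)-\int f\,d\rho\Big|>\epsilon\Big)\to-\infty\qquad\text{for each }\epsilon>0.\tag{3.2}$$

Write $\nabla^2H(x)=\sum_IJ_IB_I$. Uniformly in $x$,
$$\operatorname{rank}B_I\le p,\quad\|B_I\|_F\le\frac C{\sqrt N},\quad\sum_I\|B_I\|_F^2\le CN,\quad\Big\|\sum_IJ_IB_I\Big\|_F\le\frac{C|J|}{\sqrt N}.$$
Constants may now depend on $f$. Following [HM23], set $J_I'=J_I1_{|J_I|\le N^{1/4}}$. The rank inequality gives
$$|Z(J)-Z(J')|\le\frac CN\#\{I:J_I\ne J_I'\}.$$
This number of indices has mean $o(1)$, and exceeds $\epsilon N$ with probability at most $(2N^pe^{-c\sqrt N})^{\epsilon N}$.

The function $f$ is a difference of two convex Lipschitz functions, so $Z$ is a difference of two convex $C/N$-Lipschitz functions. Talagrand's inequality [Tal96], used as in [GZ00], gives
$$\mathbb P(|Z(J')-\mathbb EZ(J')|>\epsilon)\le Ce^{-c\epsilon^2N^{3/2}}.$$

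Finally, the Fourier representation of $f$ and Duhamel's formula give $|\partial_{J_I}^3Z|\le CN^{-1}\|B_I\|_F^3$. Replacing the couplings by Gaussians one at a time therefore changes $\mathbb EZ$ by $O(N^{-1/2})$. For Gaussian couplings, $\mathbb EZ\to\int f\,d\rho$ by Wigner's theorem. This proves (3.2). ∎

### 3.3 Local geometry.

On $\mathcal E_L$ we have $|H|\le L$ and $\|M\|\le CL$. The function $H$ and the ordered eigenvalues of $A$ and $M$ are $CL$-Lipschitz.

For $z\in x^\perp$ with $|z|\le\frac12$, put $x_z=\sqrt{1-|z|^2}\,x+z$. The derivative of $g$ in direction $z$ is $M(x)z-\langle g(x),z\rangle x$, so
$$|g(x_z)-g(x)-M(x)z|\le CL|z|^2+|g(x)||z|.\tag{3.3}$$
This has two consequences, for $\gamma,\epsilon\in(0,1]$.

**(S)** A critical point with $\|M^{-1}\|\le1/\gamma$ is at distance more than $c\gamma/L$ from every other critical point.

**(N)** If $|M(x)^{-1}g(x)|\le r$ and $Lr\|M(x)^{-1}\|\le c\epsilon$, then $x_z$ is critical for some $|z|\le(1+\epsilon)r$.

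To see (N), let $\Pi$ be the projection on $x^\perp$. By (3.3), the map $z\mapsto z-M(x)^{-1}\Pi g(x_z)$ sends the ball of radius $(1+\epsilon)r$ into itself. At a fixed point, $g(x_z)$ is parallel to $x$ and orthogonal to $x_z$, so it vanishes.

**Lemma 3.2.** *Fix $L\ge L_0$, $u\ge0$ and $\gamma,\epsilon\in(0,1]$, and then a small enough $\kappa>0$. For large $N$, not depending on $\delta$ or $\eta$, the following hold on $\mathcal E_L$.*

*(a) Let $\mathcal X$ be a set of critical points with $0\le H\le u$ and mutual distances greater than $\delta\in(0,1]$. Let $\mathcal X^\kappa$ be its $\kappa$-neighborhood. If $\eta\le\kappa^4\delta$, then*
$$|\mathcal X|\le e^{N(\Omega(u)+\epsilon)}V_\eta(\mathcal X^\kappa).$$

*(b) If $\eta\le c\epsilon\gamma^2/L$, then*
$$V_\eta(\{H\ge u+\epsilon,\ M\le-2\gamma\})\le e^{-N(\Omega(u)-2\epsilon)}\operatorname{Stab}_\gamma(u).$$

*Proof.* (a) For $x\in\mathcal X$, consider the $z\in x^\perp$ with
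$$|M(x)z|^2+\kappa^2|z|^2\le(1-\kappa)^2\eta^2 .$$
They satisfy $|z|\le\eta/\kappa$, so (3.3) gives $|g(x_z)|\le(1-\kappa)\eta+CL\eta^2/\kappa^2\le\eta$. The corresponding subsets of $\mathbb S$ are disjoint for different $x$ and lie in $\mathcal X^\kappa$. Each has volume at least
$$\omega_n\eta^n(1-\kappa)^n\det(M(x)^2+\kappa^2)^{-1/2}.$$
On $\mathcal E_L$,
$$\frac1{2n}\log\det(M(x)^2+\kappa^2)=\frac12\int\log\big((pH(x)-\lambda)^2+\kappa^2\big)\rho(d\lambda)+o(1).$$
By Dini's theorem, the integral term tends to $\Omega(H(x))\le\Omega(u)$ uniformly as $\kappa\downarrow0$. This proves (a).

(b) Let $x$ lie in the set in question, with $|g(x)|\le\eta$. By (N) there is a critical point $x^*$ within distance $C\eta/\gamma$ of $x$. It has $H(x^*)\ge u$ and $M(x^*)\le-\gamma$. Writing $x=x^*_z$, we get $|M(x^*)z|\le(1+\epsilon)\eta$ from (3.3). So the points attached to a given $x^*$ have volume at most
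$$2\omega_n\eta^n(1+\epsilon)^n/|\det M(x^*)|.$$
Testing the spectral measure of $M(x^*)$ against $\log\max(|\cdot|,\gamma)$ gives $|\det M(x^*)|\ge e^{N\Omega(u)-o(N)}$. ∎

## 4. Proof of the upper bound

### 4.1 Annealed spherical integrals.

Call $\eta$ *admissible* if it is a constant in $(0,1]$, or if $\mu$ has a bounded density and $\eta=\eta_N$ is any sequence in $(0,1]$. The delocalized set
$$\mathcal D=\{x\in\mathbb S:\|x\|_\infty\le N^{-1/2}\log N\}$$
occupies a fraction $1-o(1)$ of the sphere.

**Proposition 4.1.** *Let $\eta$ be admissible.*

*(a) There are events $\mathcal F_N$, not depending on $\eta$, such that $\mathbb P(\mathcal F_N)\to1$ and, for every $u\in\mathbb R$,*
$$\mathbb E\big[V_\eta(\{H\ge u\})1_{\mathcal F_N}\big]\le e^{N\Xi(u_+)+o(N)}.$$
*If $\mu$ is sharp sub-Gaussian, $\mathcal F_N$ can be taken to be the whole probability space.*

*(b) For each $\gamma>0$ there is $c_\gamma>0$, not depending on $\eta$, such that for all $u\ge0$ and $L\ge L_0$,*
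$$\mathbb E\big[V_\eta(\mathcal D\cap\{H\ge u,\ \lambda_{\max}(A)\ge2s+\gamma\})1_{\mathcal E_L}\big]\le e^{N(\Xi(u)-c_\gamma)+o(N)}.$$

*Proof of Proposition 2.6, given Proposition 4.1.* Let $u\ge0$. We first show that, for every $L\ge L_0$,
$$\mathbb E\big[\operatorname{Crt}_\delta(u)1_{\mathcal E_L\cap\mathcal F_N}\big]\le e^{N\Theta(u)+o(N)}.\tag{4.1}$$
Put $u_j=u+j\epsilon$, and apply Lemma 3.2(a) in each energy window $[u_j,u_{j+1}]$. For $\delta>0$ and small fixed $\eta$, we find on $\mathcal E_L$ that
$$\operatorname{Crt}_\delta(u)\le\sum_{j\ge0:\,u_j\le L}e^{N(\Omega(u_{j+1})+\epsilon)}V_\eta(\{H\ge u_j-\epsilon\}).$$
Every finite set is separated. Hence the same inequality holds for $\delta=0$, with $\liminf_{\eta\downarrow0}$ on the right. Apply Proposition 4.1(a), together with Fatou's lemma if $\delta=0$, and let $\epsilon\downarrow0$. Since $\Theta$ is decreasing, (4.1) follows.

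On $\mathcal E_L$, every local maximum has $pH\ge\lambda_{\max}(A)\ge2s-o(1)$, that is, $H\ge E_\infty-o(1)$. The maxima counted by $\operatorname{Stab}_\gamma$ are separated, by (S). So (4.1) also holds for $\operatorname{Max}_\delta$ and $\operatorname{Stab}_\gamma$, with $\Theta(u^*)$ on the right. Markov's inequality gives the quenched claims.

For the annealed claims we must control $\mathcal E_L^c$. A $\delta$-separated set has at most $(3/\delta)^N$ points. Bézout's theorem, applied to $\nabla H=\lambda x$, $|x|^2=1$, allows at most $2(p-1)^N$ nondegenerate critical points. If $\mu$ has a density, then almost surely all critical points are nondegenerate: this is Sard's theorem, since $J\mapsto g(x)$ maps onto $x^\perp$ for each $x$. In every case, $\mathcal E_L^c$ contributes negligibly once $L$ is large. ∎

### 4.2 Small balls under tilted measures.

Write $\Lambda_N=\operatorname{vol}(\mathbb S)/(\omega_n\eta^n)$.

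**Lemma 4.2.** *Fix $\tau>0$, $C_0<\infty$ and an admissible $\eta$. Suppose $x\in\mathbb S$ and $S\subset[N]$ satisfy*
$$|S|\le N^{2/3},\qquad\|x_{S^c}\|_\infty\le N^{-1/3},\qquad q:=|x_S|^2\le1-\tau .$$
*Let $\mathcal G$ be the set of tuples having at least two entries, counted with multiplicity, outside $S$. Let $t\in\mathbb R^{\mathcal G}$ satisfy $|t|^2\le C_0N$ and $\|t\|_\infty\le C_0N^{-1/6}$. Then, uniformly in $x,S,t$ and $J_{\mathcal G^c}$,*
$$\Lambda_N\,\mathbb E\big[e^{\langle t,J_{\mathcal G}\rangle}1_{|g(x)|\le\eta}\,\big|\,J_{\mathcal G^c}\big]\le(1-q)^{-n/2}\exp\big(N\Xi(0)+\tfrac12|t|^2+o(N)\big).$$

*Proof.* Since the $t_I$ are uniformly small, $\mathbb Ee^{\langle t,J_{\mathcal G}\rangle}=e^{|t|^2/2+o(N)}$. After tilting, the couplings remain independent, with laws $\mu_{t_I}(dy)\propto e^{t_Iy}\mu(dy)$. We need the tilted probability of $\{|g(x)|\le\eta\}$.

*Step 1: the covariance.* Write $\sqrt Ng(x)=\sum_IJ_Ic_I$ with $c_I\in x^\perp$, and put $\Sigma=\sum_{I\in\mathcal G}c_Ic_I^T$. For $v\in x^\perp$, the numbers $\langle c_I,v\rangle$ are the entries of the tensor
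$$D_v=\partial_r(x+rv)^{\otimes p}\big|_{r=0},\qquad|D_v|^2=p|v|^2 .$$
If $v_S=0$, the tuples outside $\mathcal G$ contribute exactly $pq^{p-1}|v|^2$ to $|D_v|^2$. Hence
$$\langle v,\Sigma v\rangle=p(1-q^{p-1})|v|^2\ge p(1-q)|v|^2$$
on a subspace of codimension at most $|S|$.

For general $v$, the restriction of $D_v$ to $(S^c)^p$ has norm at least $\tau^{(p-1)/2}|v_{S^c}|$. Its restriction to $S\times(S^c)^{p-1}$ has norm at least $\tau^{(p-1)/2}|v_S|-p|v_{S^c}|$. Both index sets lie in $\mathcal G$, because $p\ge3$. Thus $\Sigma\ge c(\tau)>0$, and the min-max principle gives
$$\det\Sigma\ge(p(1-q))^ne^{-o(N)}.\tag{4.2}$$

For $I\in\mathcal G$, each monomial in $\nabla x_I$ retains a factor indexed outside $S$, so $|c_I|\le pN^{-1/3}$. The numbers $a_I=|\Sigma^{-1/2}c_I|^2$ therefore tend to zero uniformly, and they sum to $n$. We discard the tuples with $a_I=0$.

*Step 2: bounded densities.* Let $\phi_b$ be the characteristic function of $\mu_b$. We claim that
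$$\limsup_{a\downarrow0,\ b\to0}\int_{\mathbb R}|\phi_b(\sqrt a\,r)|^{1/a}dr\le\sqrt{2\pi}.\tag{4.3}$$
Given $\epsilon>0$, there are $r_0,c_1>0$ such that, for all small $b$:

- $|\phi_b(r)|\le e^{-(1-\epsilon)r^2/2}$ for $|r|\le r_0$, by Taylor expansion;
- $|\phi_b(r)|\le1-c_1$ for $|r|\ge r_0$, since $\mu$ has a density and $\mu_b\to\mu$ in total variation;
- $\int|\phi_b|^2$ is bounded, by Plancherel's theorem.

So the integral in (4.3) is at most $\sqrt{2\pi/(1-\epsilon)}+Ca^{-1/2}(1-c_1)^{1/a-2}$, proving the claim.

The geometric Brascamp–Lieb inequality [Bal89] states that, if unit vectors $e_I$ satisfy $\sum a_Ie_Ie_I^T=\operatorname{Id}$, then
$$\int\prod_If_I(\langle e_I,v\rangle)^{a_I}dv\le\prod_I\Big(\int f_I\Big)^{a_I}\qquad\text{for all measurable }f_I\ge0 .$$
Apply it with $e_I=\Sigma^{-1/2}c_I/\sqrt{a_I}$ and $f_I(r)=|\phi_{t_I}(\sqrt{a_I}\,r)|^{1/a_I}$. By Fourier inversion, the tilted density of $\sum_{\mathcal G}J_Ic_I$ is everywhere at most
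$$(2\pi)^{-n}(\det\Sigma)^{-1/2}\big(\sqrt{2\pi}+o(1)\big)^n .$$
By (4.2), the tilted conditional density of $g(x)$ is at most $\big(N/(2\pi p(1-q))\big)^{n/2}e^{o(N)}$. The lemma follows, because $\operatorname{vol}(\mathbb S)(N/(2\pi p))^{n/2}=e^{N\Xi(0)+o(N)}$.

*Step 3: general laws.* Here $\eta$ is fixed. After tilting, add an independent $\mathcal N(0,\sigma^2)$ variable to each $J_I$ with $I\in\mathcal G$. This multiplies $\phi_b$ by $e^{-\sigma^2r^2/2}$, so the three properties in Step 2 hold. With probability at least $\frac12$, it moves $g(x)$ by at most $\sigma\sqrt{2p}$. We obtain the same bound with an extra factor $2(1+\sigma\sqrt{2p}/\eta)^n$. Let $N\to\infty$ and then $\sigma\downarrow0$. ∎

### 4.3 Proof of Proposition 4.1(a).

Partition the sphere according to $S(x)=\{i:|x_i|>N^{-1/3}\}$. This set has size at most $N^{2/3}$, so it takes $e^{o(N)}$ values, and we may fix its value $S$.

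Let $\mathbb E_x$ denote the uniform average over $\mathbb S$. If $S\neq\emptyset$, then $q=|x_S|^2$ has the Beta density $e^{o(N)}q^{|S|/2-1}(1-q)^{(N-|S|)/2-1}$. So for every $S$ and fixed $\tau\in(0,1)$,
$$\mathbb E_x1_{q>1-\tau}\le\tau^{N/2}e^{o(N)},\qquad\mathbb E_x\big[(1-q)^{-n/2}1_{q\le1-\tau}\big]\le e^{o(N)}.\tag{4.4}$$
The second bound is the key cancellation: the small volume of localized vectors compensates for the factor lost in Lemma 4.2.

For all $x$ we have $\Lambda_N\mathbb P(|g(x)|\le\eta)\le C_1^N$. For fixed $\eta$ this is trivial, with $C_1=C/\eta$. For bounded densities it follows from [RV15]: any $n$-dimensional orthogonal projection of a vector with independent coordinates, each of density at most $K$, has density at most $(CK)^n$. Indeed $\sqrt{N/p}\,g(x)$ is an isometric image of such a projection of $J$. Choosing $\tau$ small, we can therefore ignore the region $q>1-\tau$.

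If $u\le0$, Lemma 4.2 with $t=0$ and (4.4) finish the proof. For $u>0$, use
$$1_{H(x)\ge u}\le e^{\langle t,J\rangle-Nu^2},\qquad t=u\sqrt N\,x^{\otimes p}.$$
We have $|t|^2=Nu^2$, and $|t_I|\le uN^{-1/6}$ on $\mathcal G$. For any event $\mathcal F_S$ determined by $J_{\mathcal G^c}$, Lemma 4.2 bounds the contribution of $S$ on $\mathcal F_S$ by
$$e^{N(\Xi(0)-u^2)+o(N)}\;\mathbb E\,\mathbb E_x\Big[(1-q)^{-n/2}1_{q\le1-\tau}\,e^{|t_{\mathcal G}|^2/2+\langle t_{\mathcal G^c},J_{\mathcal G^c}\rangle}1_{\mathcal F_S}\Big].\tag{4.5}$$
The constraint $S(x)=S$ was dropped after applying the lemma.

If $\mu$ is sharp sub-Gaussian, take $\mathcal F_S$ to be the whole space. Then $\mathbb Ee^{\langle t_{\mathcal G^c},J_{\mathcal G^c}\rangle}\le e^{|t_{\mathcal G^c}|^2/2}$, and (4.4) bounds (4.5) by $e^{N\Xi(u)+o(N)}$.

For general $\mu$, let $\mathcal F_S$ be the event that every unit vector $w$ supported in $S$ satisfies
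$$|H(w)|\le N^{-1/10},\qquad|\nabla H(w)|\le\sqrt p+N^{-1/10}.$$
It depends only on $J_{\mathcal G^c}$. Let $\mathcal F_N$ be the intersection of these events over $|S|\le N^{2/3}$.

For fixed $w$, we have $\sqrt N\nabla H(w)=BJ$, where $\|B\|\le p$ and $\|B\|_F^2=pn+p^2$. The inequality
$$\mathbb P(|BJ|>\|B\|_F+r)\le2e^{-cr^2/\|B\|^2}$$
of [RV13], and the sub-Gaussian tail of $H(w)$, show that both conditions hold with half the allowed error outside probability $Ce^{-cN^{4/5}}$. The vectors $w$ in question have an $N^{-1}$-net of size $e^{CN^{2/3}\log N}$. The Lipschitz bounds on $\mathcal E_{L_0}$ then give $\mathbb P(\mathcal F_N)\to1$.

Now write $w=x_S$ and $y=x_{S^c}$, so that
$$\langle t_{\mathcal G^c},J_{\mathcal G^c}\rangle=Nu\big(H(w)+\langle\nabla H(w),y\rangle\big).$$
Given $w$, the vector $y$ is uniform on a sphere of radius $\sqrt{1-q}$. Hence the average of $e^{\langle a,y\rangle}$ is at most $\exp\big(|a|^2(1-q)/(2|S^c|)\big)$. On $\mathcal F_S$, by homogeneity, the average of $e^{\langle t_{\mathcal G^c},J_{\mathcal G^c}\rangle}$ over $y$ is therefore at most
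$$\exp\Big(\tfrac{Nu^2}2\,pq^{p-1}(1-q)+o(N)\Big).$$
Since $|t_{\mathcal G}|^2=Nu^2\big(1-q^p-pq^{p-1}(1-q)\big)$, we again bound (4.5) by $e^{N\Xi(u)+o(N)}$. ∎

### 4.4 Proof of Proposition 4.1(b).

We recall the asymptotics of spherical integrals [GM05, GH22]. Let $W_n$ be symmetric $n\times n$ matrices of bounded norm, with $\hat\mu_{W_n}\to\rho_{\rm sc}$ and $\lambda_{\max}(W_n)\to\lambda$. For $\vartheta\ge\frac12$ and a uniform unit vector $v$,
$$\frac1n\log\mathbb E_ve^{n\vartheta\langle v,W_nv\rangle}\to\vartheta\lambda-\frac{1+\log(2\vartheta)}2-\frac12\int\log(\lambda-y)\rho_{\rm sc}(dy).$$
The limit is nondecreasing in $\lambda$. When $2\vartheta=\frac12(\lambda+\sqrt{\lambda^2-4})$, the second branch of the Stieltjes transform, it equals $\vartheta^2+\iota$, where $\iota=\frac12\int_2^\lambda\sqrt{y^2-4}\,dy$.

Take these values for $\lambda=2+\gamma/s$, and set $\theta=\vartheta/s$ and $\tau=\iota/(2\theta)$. Fix $x\in\mathcal D$, and let $\mathcal O=\{\lambda_{\max}(A(x))\ge2s+\gamma\}$. Arguing along subsequences, we find that, uniformly on $\mathcal E_L\cap\mathcal O$,
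$$\mathbb E_ve^{N\theta\langle v,A(x)v\rangle}\ge e^{N(s^2\theta^2+\iota)-o(N)},\tag{4.6}$$
where $v$ is uniform on the unit sphere of $x^\perp$.

For an event $\mathcal A$, put
$$Q(\mathcal A)=\Lambda_N\mathbb P(\mathcal A\cap\mathcal E_L,\ H(x)\ge u,\ |g(x)|\le\eta).$$
It suffices to bound $Q(\mathcal O)$ uniformly in $x$.

Call $w$ *sparse* if $|w|\le1$ and $|\operatorname{supp}w|\le N^{2/3}$. Such vectors have $\langle w,x\rangle=o(1)$. Let $T_v=\partial_r^2(x+rv)^{\otimes p}|_{r=0}$, so that $\nabla^2H(x)[v,v]=N^{-1/2}\langle J,T_v\rangle$. If $v,v'$ are in the unit ball and have inner product $o(1)$ with $x$, then differentiating $\langle x+rv,x+r'v'\rangle^p$ gives
$$\langle T_v,x^{\otimes p}\rangle=o(1),\qquad\langle T_v,T_{v'}\rangle=2s^2\langle v,v'\rangle^2+o(1).\tag{4.7}$$
Let $\mathcal B$ be the event that $\nabla^2H(x)[w,w]>\tau$ for some sparse $w$.

*Sparse directions.* On $\mathcal B\cap\mathcal E_L$, some $w$ in a fixed net of $e^{o(N)}$ sparse vectors has $\nabla^2H(x)[w,w]>\tau/2$. For each such $w$, tilt by
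$$t=\sqrt N(ux^{\otimes p}+\theta_1T_w),\qquad\theta_1>0,$$
and take $S=\operatorname{supp}w$. Then $q=o(1)$, and every monomial in $t_{\mathcal G}$ contains two coordinates of $x$. So Lemma 4.2 applies to $t_{\mathcal G}$. By (4.7) and $q=o(1)$,
$$|t|^2\le N(u^2+2s^2\theta_1^2+o(1)),\qquad|t_{\mathcal G^c}|^2\le N(2s^2\theta_1^2+o(1)).$$
Using the sub-Gaussian bound on $\mathcal G^c$, we obtain
$$Q(\mathcal B)\le\exp\big(N(\Xi(u)+C\theta_1^2-\theta_1\tau/2)+o(N)\big).$$
Optimizing in $\theta_1$ gives $Q(\mathcal B)\le e^{N(\Xi(u)-c\tau^2)+o(N)}$.

*Other directions.* For a unit vector $v\in x^\perp$, let $w$ be its restriction to the coordinates where $|v_i|>N^{-1/3}$. Then $w$ is sparse, and on $\mathcal B^c$,
$$\langle v,A(x)v\rangle\le\tau+N^{-1/2}\langle J,T_v-T_w\rangle .$$
Set $t(v)=\sqrt N\big(ux^{\otimes p}+\theta(T_v-T_w)\big)$. By (4.6),
$$Q(\mathcal O\setminus\mathcal B)\le e^{-N(u^2+s^2\theta^2+\iota/2)+o(N)}\,\mathbb E_v\,\Lambda_N\mathbb E\big[e^{\langle t(v),J\rangle}1_{|g(x)|\le\eta}\big].$$
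Every monomial in $T_v-T_w$ contains a coordinate of $v-w$ and, since $p\ge3$, a coordinate of $x$. Thus $\|t(v)\|_\infty=O(N^{-1/6})$. By (4.7),
$$|t(v)|^2=N\big(u^2+2s^2\theta^2(1-|w|^4)+o(1)\big).$$
Lemma 4.2 with $S=\emptyset$ now gives $Q(\mathcal O\setminus\mathcal B)\le e^{N(\Xi(u)-\iota/2)+o(N)}$. ∎

## 5. Proof of the lower bound

### 5.1 Replacing the couplings.

Let $j_x=(H(x),g(x),N^{-1/2}M(x))$. We regard it as a point of a Euclidean space, using the Frobenius norm on the last component. Write $\mathbb E_{\rm G}$ for expectation with Gaussian couplings.

**Lemma 5.1.** *Let $(\chi_x)_{x\in\mathcal D}$ be a measurable family of nonnegative functions whose $k$th derivatives have norm at most $R^k$ for $k=1,2,3$. Assume $R=R_N\ge1$ and*
$$\Delta_N:=R^3N^{1-p/2}\log^pN\to0 .$$
*For deterministic $a_N>0$, put $F=\log\big(a_N\int_{\mathcal D}e^{-N\chi_x(j_x)}dx\big)$. Then, for every $\varphi\in C_b^3(\mathbb R)$,*
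$$\mathbb E\varphi(F/N)-\mathbb E_{\rm G}\varphi(F/N)\to0,\qquad\frac1N\log\frac{\mathbb Ee^F}{\mathbb E_{\rm G}e^F}\to0 .$$

*Proof.* The linear map $J\mapsto j_x=\sum_IJ_Ib_I(x)$ has norm at most $CN^{-1/2}$. For $x\in\mathcal D$ we also have
$$|b_I|\le CN^{-p/2}\log^pN,\qquad\sum_I|b_I|^2\le C .$$
Put $U=N\chi_x(j_x)$, $\partial_I=\partial_{J_I}$ and $\beta=\Delta_N/R^2$. Then
$$|\partial_I^kU|\le N(R|b_I|)^k,\qquad|\partial_IU|\le C\beta,\qquad\sum_I(\partial_IU)^2\le CNR^2 .$$
Let $\langle\cdot\rangle$ denote the average over $\mathcal D$ with weight proportional to $e^{-U}$, and set
$$W_I=\big\langle(\partial_IU)^2+NR^2|b_I|^2\big\rangle,\qquad\text{so that}\quad\sum_IW_I\le CNR^2 .$$
Differentiating $F$ gives
$$|\partial_IF|\le C\beta,\qquad|\partial_IF|^2+|\partial_I^2F|\le CW_I,\qquad|\partial_I^3F|\le C\beta W_I .$$
Take $(\Phi,\Psi)$ to be either $(\varphi(F/N),1/N)$ or $(e^F,e^F)$. In both cases $|\partial_I^3\Phi|\le C\beta\Psi W_I$, where $C$ may depend on $\varphi$.

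Changing $J_I$ by $r$ changes $U$ by at most $C|r|$. It changes $\partial_IU$ by at most $NR^2|b_I|^2|r|$, and $NR^2|b_I|^2\le1$ for large $N$. Consequently,
$$\text{changing }J_I\text{ by }r\text{ multiplies }\Psi W_I\text{ by at most }Ce^{C|r|}.\tag{5.1}$$

Let $\nu$ be the standard Gaussian law, and let $\mathbb E_\tau$ refer to couplings of law $\tau\mu+(1-\tau)\nu$. Then
$$\frac d{d\tau}\mathbb E_\tau\Phi=\sum_I\mathbb E_\tau\int\Phi\big|_{J_I=r}\,(\mu-\nu)(dr).$$
Expand at $r=0$. The terms up to second order cancel. By (5.1), the remainder contributes at most $C\beta\,\mathbb E_\tau[(\Psi W_I)|_{J_I=0}]$. By (5.1) again, and the independence of $J_I$ from the other couplings, this is at most $C\beta\,\mathbb E_\tau[\Psi W_I]$. Summing over $I$ gives
$$\Big|\frac d{d\tau}\mathbb E_\tau\Phi\Big|\le CN\Delta_N\,\mathbb E_\tau\Psi .$$
Both claims follow by integrating in $\tau$. ∎

### 5.2 Gaussian volumes.

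Suppose a random set $B\subset\mathbb S$ has a rotation-invariant law. The expected fraction of $B$ lying outside $\mathcal D$ is then $o(1)$, so
$$\operatorname{vol}(B\cap\mathcal D)\ge\tfrac12\operatorname{vol}(B)\qquad\text{w.h.p.}\tag{5.2}$$

**Lemma 5.2.** *Let $\mu$ be Gaussian, $u>E_\infty$, $\epsilon\in(0,1)$, and $V=V_\eta(\mathcal D\cap\{H\ge u\})$. If $\eta\le\epsilon$, then $\mathbb EV\ge e^{N(\Xi(u)-\epsilon)}$ for large $N$. If $u<E_0$ and $\eta$ is a small enough constant, then $V\ge e^{N(\Xi(u)-\epsilon)}$ w.h.p.*

*Proof.* On the ball of radius $\eta$, the density of $g(x)$ is at least $(N/(2\pi p))^{n/2}e^{-N\eta^2/(2p)}$. Since $H(x)$ and $g(x)$ are independent, the first claim follows.

For the second, take $u<u_1<u_2<E_0$ with $u_2$ close to $u$, and set $\gamma=\min(1,(pu-2s)/2)$. By Theorem 2.2, w.h.p. there are $e^{N\Theta(u_1)+o(N)}$ critical points above $u_1$, and exponentially fewer above $u_2$.

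The GOE tail bound $\mathbb P(\lambda_{\max}(A(x))\ge2s+\gamma/2)\le e^{-c\gamma^2N}$ holds for large $N$, and $A(x)$ is independent of $(H(x),g(x))$. Repeat the proof of (4.1) for $\delta=0$ with this extra factor. It shows that w.h.p. the critical points above $u_1$ with $\lambda_{\max}(A)\ge2s+\gamma$ are also exponentially fewer.

The remaining points have $u_1\le H\le u_2$ and $M\le-\gamma$. On $\mathcal E_{L_0}$ they are separated, by (S). For small $\eta$, Lemma 3.2(a) therefore gives
$$V_\eta(\{H\ge u\})\ge e^{N(\Theta(u_1)-\Omega(u_2)-\epsilon/2)}\qquad\text{w.h.p.}$$
We conclude by (5.2) and continuity. ∎

### 5.3 Proof of Proposition 2.7.

By monotonicity we may take $\gamma=\min(1,(pu-2s)/3)$. Let $\epsilon$ be small, and write $o_\epsilon(1)$ for quantities that tend to zero with $\epsilon$ and do not depend on $N$, $L$ or $\eta$.

For the annealed claim, take $\eta=c\epsilon\gamma^2/L$ as in Lemma 3.2(b). Choose $L$ so large that
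$$(C/\eta)^N\,\mathbb P(\mathcal E_L^c)\le e^{N(\Xi(u)-1)},\tag{5.3}$$
which is possible by Lemma 3.1. For the quenched claim, take $L=L_0$, and take $\eta\le c\epsilon\gamma^2/L$ small enough for Lemma 5.2 at level $u+2\epsilon$.

Let $\psi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[1+\epsilon,\infty)$. With $\eta'=\eta/(1+\epsilon)$, define
$$\chi=K\Big[1-\psi(1+u+2\epsilon-H)\,\psi\big(|g|^2/\eta'^2\big)\Big],\qquad e^F=\frac1{\omega_n\eta^n}\int_{\mathcal D}e^{-N\chi}dx .$$
Put $B=\mathcal D\cap\{H\ge u+\epsilon\}$. For a large constant $K$,
$$(1+\epsilon)^{-n}V_{\eta'}(\mathcal D\cap\{H\ge u+2\epsilon\})\le e^F\le V_\eta(B)+e^{N(\Xi(u)-1)}.$$
Since $p\ge3$, Lemma 5.1 applies with constant $R$. Together with Lemma 5.2, and with (3.1) and (5.3) in the annealed case, it gives
$$V_\eta(B)1_{\mathcal E_L}\ge e^{N(\Xi(u)-o_\epsilon(1))}\tag{5.4}$$
in expectation, respectively w.h.p.

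Take $\epsilon$ so small that this $o_\epsilon(1)$ is less than $c_\gamma/2$. By Proposition 4.1(b), and Markov's inequality in the quenched case, (5.4) remains true after removing from $B$ the points where $\lambda_{\max}(A)\ge2s+\gamma$. At the other points of $B$,
$$M\le2s+\gamma-pu\le-2\gamma .$$
Lemma 3.2(b) now yields
$$\operatorname{Stab}_\gamma(u)1_{\mathcal E_L}\ge e^{N(\Theta(u)-o_\epsilon(1))}$$
in the same two senses. By (S), $\operatorname{Max}_\delta(u)\ge\operatorname{Stab}_\gamma(u)$ on $\mathcal E_L$ whenever $\delta\le c\gamma/L$. ∎

## 6. Saddles

We now prove Theorem 2.5. Its upper bounds follow from Proposition 2.6, applied to $H$ and $-H$. Below $E_\infty$ the Hessian has no gap of order one, so for the lower bound we work at the scales
$$\gamma=N^{-2.1},\qquad r=N^{-2.3}.$$
Fix a small $\epsilon>0$ with $u_1=u+3\epsilon<E_\infty$. Call a critical point *regular* if $H\ge u_1$ and $\|M^{-1}\|\le1/(2\gamma)$.

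**Lemma 6.1.** *For Gaussian couplings and $p\ge32$, there are w.h.p. at least $e^{N\Theta(u_1)-o(N)}$ regular critical points.*

*Proof.* Let $T=[u_1,u_1+1]$. By Theorem 2.2 and Markov's inequality, it suffices to show that irregular points account for a fraction $o(1)$ of the expected number of critical points with energy in $T$.

By the Gaussian Kac–Rice formula, this expected number is a constant, depending on $N$, times
$$\mathbb E\int_T|\det(A-pt)|\,e^{-Nt^2/2}dt .$$
For irregular points, the integral is restricted to a set $T'$ of values $t$ within distance $\gamma$ of a zero of the determinant.

On $T$, the weight $e^{-Nt^2/2}$ is within a factor $2$ of a Taylor polynomial of degree $CN$. So for fixed $A$, the integrand is within a factor $2$ of $|P|$, where $P$ has degree at most $CN$ and vanishes at the zeros of the determinant.

If $t\in T'$ is at distance at least $\gamma$ from the endpoints of $T$, then $|P(t)|\le\int_{t-\gamma}^{t+\gamma}|P'|$. With all norms taken on $T$, it follows that
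$$\int_{T'}|P|\le2\gamma\big(\|P'\|_1+\|P\|_\infty\big)\le C\gamma N^2\|P\|_1 .$$
Here we used $\|P\|_\infty\le\|P\|_1+\|P'\|_1$ and the $L^1$ Markov inequality $\|P'\|_1\le C(\deg P)^2\|P\|_1$ of [HST37]. Since $\gamma N^2\to0$, the lemma follows. ∎

*Proof of the lower bound in Theorem 2.5.* With $\psi$ as in Section 5.3, set
$$\chi=\log^2N\,\Big[1-\psi(1+u+2\epsilon-H)\;\psi\Big(\frac{\gamma^{10}\operatorname{tr}M^{-10}}N\Big)\;\psi\Big(\frac{|M^{-1}g|^2}{r^2}\Big)\Big].$$
The product is defined to be zero when $M$ is singular. On its support,
$$\|M^{-1}\|\le2N^{2.2},\qquad|M^{-1}g|\le(1+\epsilon)r.\tag{6.1}$$
Each differentiation of the product in the variables $j_x$ therefore costs a factor of order at most
$$\|M^{-1}\|\max(r^{-1},\sqrt N)=O(N^{4.5}).$$
So we may take $R=O(N^{4.5}\log^2N)$ in Lemma 5.1. Then $\Delta_N$ is $N^{14.5-p/2}$ up to logarithms, and tends to zero. Define
$$e^F=\frac1{\omega_nr^n}\int_{\mathcal D}e^{-N\chi}dx .$$

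First take Gaussian couplings, and work on $\mathcal E_{L_0}$. Around each regular critical point $x^*$, consider the cap $\{x^*_z:|z|\le(1-\epsilon)r\}$. These caps are disjoint by (S). At a point $x$ of such a cap, $H(x)\ge u+2\epsilon$ and $\|M(x)^{-1}\|\le1/\gamma$. Applying (3.3) with base point $x$ gives
$$|M(x)^{-1}g(x)|\le(1-\epsilon)r+O(r^2/\gamma)\le r .$$
Thus $\chi=0$ on the caps. By Lemma 6.1 and (5.2), $F\ge N(\Theta(u)-o_\epsilon(1))$ w.h.p. Lemma 5.1 transfers this statement to couplings of law $\mu$.

For those couplings, work again on $\mathcal E_{L_0}$. If $\chi<\log^2N$ at $x$, then (6.1) holds, so $r\|M(x)^{-1}\|\to0$. By (N), $x$ lies in a cap of radius $(1+\epsilon)^2r$ around a critical point with $H\ge u$. The other points contribute at most $(C/r)^Ne^{-N\log^2N}=o(1)$ to $e^F$. Hence
$$e^F\le2(1+\epsilon)^{2n}\operatorname{Crt}_0(u)+o(1).$$
Since $\Theta(u)>0$, letting $\epsilon\downarrow0$ completes the proof. ∎

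## Appendix A. Necessity of sharp sub-Gaussianity

We prove the converse in Theorem 2.4. The mechanism, a small block of biased entries, is the one found for matrices in [AGH21].

Let $I_\mu$ be the Cramér transform of $\mu$. If $I_\mu(m)\ge m^2/2$ for all $m$, then convex duality shows that $\mu$ is sharp sub-Gaussian. Otherwise $I_\mu(m)<m^2/2$ for some $m\ne0$. Replacing $H$ by $-H$ if needed, we may assume $m>0$.

Given $u>0$, let $k=\lceil(Nu^2/m^2)^{1/p}\rceil$ and $x=k^{-1/2}1_{[k]}$. If the $k^p$ couplings indexed by $[k]^p$ have average at least $m$, then $H(x)\ge u$, and so $\operatorname{Max}_\delta(u)\ge1$. Cramér's theorem gives
$$\liminf_{N\to\infty}\frac1N\log\mathbb E\operatorname{Max}_\delta(u)\ge-\frac{I_\mu(m)}{m^2}u^2 .$$
For large $u$, the right side exceeds $\Theta(u)=-u^2/2+O(\log u)$. ∎
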